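\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, latexsym, enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]

\newcommand{\ci}{\mathcal I}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\fsp}{\mathbin{\Join}}

\begin{document}
\title{A Short Construction of the Free Splice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Bonin and Schmitt proved that if matroids $M(A)$ and $N(B)$ satisfy
  $M.(A\cap B)=N|(A\cap B)$, then there is a freest matroid $L$ on
  $A\cup B$ with $L|A=M$ and $L.B=N$, called the free splice of $M$ and
  $N$.  We give a short proof of this theorem from the independence
  axioms.  One observation about maximal independent sets both shows
  that the free splice is a matroid and computes its rank function.
  The proof uses no Higgs lifts, modular cuts, or duality, and there is
  no submodular inequality to verify.  The characterization of free
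  splices by their cyclic flats follows in a few more lines.
\end{abstract}

\maketitle

\section{Introduction}

Two matroids that agree on their common elements need not be
restrictions of a single matroid.  Bonin and Schmitt~\cite{bosc:sm}
discovered that this obstacle disappears when one of the two is to be a
contraction instead.  The purpose of this paper is to give a short and
elementary proof of their theorem.

We begin with its statement.  Matroids $M(A)$ and $N(B)$ are matched if
$M.(A\cap B)=N|(A\cap B)$.  This condition is necessary for the
existence of a splice, that is, a matroid $L(A\cup B)$ with $L|A=M$ and
$L.B=N$.  The theorem \cite[Theorem 3.6]{bosc:sm} says that, for every
matched pair, the function
$$
X\,\longmapsto\,\min\{r_M(X\cap A)+|X-A|,\; r_M(A-B)+r_N(X\cap B)\}
$$
is the rank function of a splice, and that this splice, the free splice
$M\fsp N$, lies above all others in the weak order.  For disjoint $A$
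and $B$, it is the free product of Crapo and
Schmitt~\cite{crsc:fpm,crsc:uft}.

We know of three earlier routes to the existence of splices.  The
original one rests on eight preliminary results.  It constructs the
Higgs lift~\cite{hi:smg} from a lemma on minima of submodular functions,
places all splices in an interval of the strong order, uses duality to
show that a certain Higgs lift is a splice, and then invokes the
extremal property of Higgs lifts.  Csirmaz~\cite[Theorem 11]{cs:smc}
proves an existence theorem for polymatroids.  He checks that the
prescribed ranks are submodular on a lattice of sets, that their
convolution with a measure is again submodular, and that the convolution
retains the prescribed ranks.  (Maximality is not part of his statement,
but with the counting measure his method yields the free splice.)
Ehatamm, Nelson, and Rivera Omana~\cite[Theorem 13.2]{ehneri:mec} use
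modular cuts and single-element extensions.  They obtain the existence
of a splice even for infinite matroids, provided that $A-B$ or $B-A$ is
finite.

The proof given here, for finite matroids, needs none of these tools.
We write down two conditions that an independent set of any splice must
satisfy, and we consider a maximal subset $I$ of a set $X$ that
satisfies both.  The key point is that $I\cap B$ spans $X\cap B$ in $N$.
Consequently, for sets between $I$ and $X$, the second condition is
merely a fixed bound on size, as in a truncation, and so $|I|$ can be
read off.  This verifies the matroid axiom and gives the rank formula in
the same step.

The two conditions are not new: in \cite[Theorem 3.10]{bosc:sm} they are
derived after the free splice has been constructed.  In taking them as
the definition we follow the treatment of disjoint ground sets by Crapo
and Schmitt, which is the earlier argument closest to ours.  They check
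the augmentation axiom in three cases \cite[Proposition 1]{crsc:fpm},
and their last case contains the step, also used below, of adjoining an
element that increases the rank in $N$.  That the conditions are
necessary is observed, for disjoint ground sets, in \cite{crsc:uft}.
What we add is the reduction to a bound on size, which handles all
matched pairs at once.

Section~\ref{sec:prelim} fixes notation.  Section~\ref{sec:splice}
contains the whole proof of the theorem.  In Section~\ref{sec:factor} we
test the two conditions on circuits to recover the criterion of
\cite{bosc:sm} for a matroid to be the free splice of a given
restriction and contraction.  Results of the papers above are numbered
as in their arXiv versions, and none of them is used in our proofs.  The
few elementary facts that we do use can be found in~\cite{ox:mt}.

\section{Preliminaries}\label{sec:prelim}

All matroids are finite, and $M(E)$ indicates that $M$ has ground set
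$E$.  The rank function and closure operator of $M$ are $r_M$ and
$\cl_M$.  The restriction of $M$ to $X$ is $M|X$, and the contraction of
$M$ to $X$ is $M.X=M/(E-X)$.  For disjoint subsets $S$ and $Y$ of $E$,
\begin{equation}\label{eq:contract}
  r_{M/S}(Y)=r_M(Y\cup S)-r_M(S)
  \quad\text{and}\quad
  \cl_{M/S}(Y)=\cl_M(Y\cup S)-S.
\end{equation}
A \emph{cyclic flat} is a flat that is a union of circuits; the closure
of a circuit is an example.  For matroids $L$ and $P$ on the same set,
$L\leq P$ in the \emph{weak order} if each independent set of $L$ is
independent in $P$.

We use the independence axioms in the following standard form.  A family
$\ci$ of subsets of $E$ is the family of independent sets of a matroid
if it contains $\emptyset$, it is closed under taking subsets, and, for
each $X\subseteq E$, all maximal members of $\ci$ within $X$ have the
same size.  That size is the rank of $X$.  (To recover the augmentation
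axiom for $I,J\in\ci$, take $X=I\cup J$.)

\section{Splices}\label{sec:splice}

We first express the matching condition in terms of rank and closure,
and then construct the free splice.

\subsection{Matched matroids}

Let $M(A)$ and $N(B)$ be matched, and set $S=A-B$ and $k=r_M(S)$.  Thus
$M/S=N|(A\cap B)$, and a splice is a matroid $L(A\cup B)$ with $L|A=M$
and $L/S=N$.  The two formulas in \eqref{eq:contract} give
\begin{equation}\label{eq:match}
  r_M(X\cup S)=k+r_N(X\cap B)
\end{equation}
for all $X\subseteq A$, and
\begin{equation}\label{eq:closure}
  \cl_M(X\cap A)\cap B\,\subseteq\,\cl_{M/S}(X\cap A\cap B)
  \,\subseteq\,\cl_N(X\cap B)
\end{equation}
for all $X\subseteq A\cup B$.  As in \cite{bosc:sm}, let $M_1$ be $M$
with the elements of $B-A$ added as isthmuses.

\subsection{The free splice}

The following result is \cite[Theorem 3.6]{bosc:sm}, together with the
description of the independent sets in \cite[Theorem 3.10]{bosc:sm}.

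\begin{thm}\label{thm:freest}
  Let $M(A)$ and $N(B)$ be matched, and let $\ci$ be the family of sets
  $I\subseteq A\cup B$ such that
  \begin{itemize}
  \item[\rm (a)] $I\cap A$ is independent in $M$, and
  \item[\rm (b)] $|I|\leq k+r_N(I\cap B)$.
  \end{itemize}
  Then the following statements hold.
  \begin{enumerate}[\rm (1)\,]
  \item The members of $\ci$ are the independent sets of a matroid
    $M\fsp N$ on $A\cup B$, whose rank function is
    \begin{equation}\label{eq:rank}
      r(X)=\min\{r_M(X\cap A)+|X-A|,\; k+r_N(X\cap B)\}.
    \end{equation}
  \item The matroid $M\fsp N$ is a splice of $M$ and $N$.
  \item Every splice $L$ of $M$ and $N$ satisfies $L\leq M\fsp N$.
  \end{enumerate}
\end{thm}

\begin{proof}
  The family $\ci$ contains $\emptyset$.  It is closed under taking
  subsets, since removing an element preserves (a), lowers the left side
  of (b) by one, and lowers the right side by at most one.

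  Let $I$ be a maximal member of $\ci$ within a set $X$.  Suppose that
  some $e\in X\cap B$ lies outside $\cl_N(I\cap B)$.  Adding $e$ to $I$
  raises both sides of (b) by one, and it preserves (a) because
  $e\notin\cl_M(I\cap A)$ by \eqref{eq:closure}.  This contradicts
  maximality, so $r_N(I\cap B)=r_N(X\cap B)$.  Hence, for sets between
  $I$ and $X$, condition (b) says only that the size is at most
  $k+r_N(X\cap B)$.  Condition (a) is independence in $M_1$, so it
  allows $I$ to grow within $X$, one element at a time, until its size
  is $r_{M_1}(X)=r_M(X\cap A)+|X-A|$.  By maximality, $|I|$ is the
  smaller of these two numbers.  They depend only on $X$, so (1) holds.

  If $X\subseteq A$, then by \eqref{eq:match} the two terms in
  \eqref{eq:rank} are $r_M(X)$ and $r_M(X\cup S)$, so $r(X)=r_M(X)$.  If
  $X\supseteq S$, then by \eqref{eq:match} the first term is
  $k+r_N(X\cap A\cap B)+|X-A|$, which is at least the second, so
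  $r(X)=k+r_N(X\cap B)=r(S)+r_N(X-S)$.  Thus $(M\fsp N)|A=M$ and
  $(M\fsp N)/S=N$, which is (2).

  Finally, if $I$ is independent in a splice $L$, then $I\cap A$ is
  independent in $L|A=M$, and $|I|\leq r_L(I\cup S)=k+r_N(I\cap B)$.
  Hence $I\in\ci$, which proves (3).
\end{proof}

To compare definitions, let $N_0$ be $N$ with the elements of $S$ added
as loops.  Inclusion \eqref{eq:closure} amounts to
$\cl_{M_1}(X)\subseteq\cl_{N_0}(X)$ for all $X$, which means that $N_0$
is a quotient of $M_1$, and Equation \eqref{eq:rank} reads
$r=\min\{r_{M_1},\,k+r_{N_0}\}$.  Thus the matroid just constructed is
the $k$th Higgs lift of $N_0$ towards $M_1$, which is how $M\fsp N$ is
defined in \cite{bosc:sm}.  Note that the existence of this lift has
been proved here rather than assumed.

\section{Factorization}\label{sec:factor}

Every matroid $L(A\cup B)$ is a splice of the matched matroids $L|A$ and
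$L.B$.  The next result, which is \cite[Theorem 4.2]{bosc:sm},
determines when it is their free splice.  The original proof relies on a
description of all cyclic flats of a Higgs lift.  With conditions (a)
and (b) at hand, it is enough to consider closures of circuits, as in
\cite[Lemma 4.1]{bosc:sm}.

\begin{thm}\label{thm:freesep}
  A matroid $L(A\cup B)$ equals $(L|A)\fsp(L.B)$ if and only if each of
  its cyclic flats is contained in $A$ or contains $A-B$.
\end{thm}

\begin{proof}
  Let $M=L|A$, $N=L.B$, and $S=A-B$.  By Theorem~\ref{thm:freest} we
  have $L\leq M\fsp N$, with equality if and only if no circuit $C$ of
  $L$ satisfies both (a) and (b).  Now $C$ satisfies (a) exactly when
  $C\nsubseteq A$.  For $C$, condition (b) reads
  $r_L(C)+1\leq r_L(C\cup S)$, which holds exactly when
  $S\nsubseteq\cl_L(C)$.  Therefore $L=M\fsp N$ if and only if
  $S\subseteq\cl_L(C)$ for every circuit $C\nsubseteq A$.  This is
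  equivalent to the stated condition, since the closure of such a
  circuit is a cyclic flat not contained in $A$, and every cyclic flat
  not contained in $A$ contains such a circuit and its closure.
\end{proof}

\end{document}
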